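\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kx}{k^{\times}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title[Linkage of cubic algebras and Totaro's question]{Linkage of cubic algebras and Totaro's question for anisotropic $F_4$ and $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

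\begin{abstract}
Garibaldi and Hoffmann answered Totaro's question on zero-cycles for some groups of type $F_4$ and $E_6$ by means of the linkage of Pfister forms, and asked for a counterpart at the prime 3. We give one for central simple algebras. Over any field of characteristic zero, we find a necessary and sufficient condition for a product of two Severi--Brauer surfaces to have a zero-cycle of degree 3. The condition yields a closed point of degree 3 whenever the mod 3 invariant classifies first Tits construction Albert algebras. We deduce that Totaro's question has a positive answer for all groups of type $F_4$, and all simply connected groups of inner type $E_6$ with trivial Tits algebras, over iterated Laurent series fields whose residue field has cohomological 3-dimension at most 2.
\end{abstract}

\maketitle

Let $X$ be a torsor under a connected linear algebraic group $G$ over a field $k$. All fields in this paper have characteristic zero. Totaro's question \cite{To} then reads:
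\begin{equation} \label{ques}
\parbox{4in}{\emph{Does a zero-cycle of degree $d>0$ on $X$ force the existence of a closed point whose degree divides $d$?}}
\end{equation}
Totaro showed that it does for the split simply connected groups of type $G_2$, $F_4$, and $E_6$. Garibaldi and Hoffmann \cite{GH} added all groups of type $G_2$, and the groups of type $F_4$ and $E_6$ attached to \emph{reduced} Albert algebras. Gordon-Sarney and Suresh \cite{GS} found counterexamples among tori and semisimple groups. Ofek, Reichstein, and Scavia \cite{ORS} obtained a positive answer over iterated Laurent series fields with algebraically closed residue field.

The groups attached to Albert division algebras are beyond the reach of \cite{GH}, because the key step there is a linkage theorem for Pfister forms and so concerns only the prime 2. At the prime 3, the first case of the linkage problem is to decide when two central division algebras $A$, $B$ of degree 3 are \emph{linked}, i.e., have isomorphic maximal subfields. Albert \cite{A} proved that two quaternion division algebras are linked exactly when their tensor product has zero divisors. In odd degree this fails \cite{TW}, even if every $A^{\ot i}\ot B^{\ot j}$ has index at most 3 \cite{Ka}.

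Suppose that $A\ot B$ and $A\ot B^{\op}$ have index dividing 3, and let $F$ be the function field of the Severi--Brauer surface $\SB(A)$. In \S\ref{prelim} we define an invariant
\[
\delta(A,B)\in F^\times/\kx\Nrd(B_F^\times).
\]
It turns out to be the only further obstruction to a zero-cycle of degree 3.

\begin{thm} \label{link}
For central division $k$-algebras $A$, $B$ of degree $3$, the following are equivalent:
\begin{enumerate}
\item $\SB(A)\times\SB(B)$ has a zero-cycle of degree $3$, i.e., $A$ and $B$ have a common splitting field of finite degree not divisible by $9$.
\item $A\ot B$ and $A\ot B^{\op}$ have index dividing $3$, and $\delta(A,B)=1$.
\end{enumerate}
Suppose in addition that $k$ satisfies
\begin{equation} \label{C} \tag{C}
\parbox{4in}{first Tits construction Albert $k$-algebras with the same invariant $g_3$ are isomorphic.}
\end{equation}
Then $(1)$ and $(2)$ hold if and only if $A$ and $B$ are linked. In particular, the answer to \eqref{ques} is then ``yes'' for $G=\PGL_3\times\PGL_3$.
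\end{thm}

Theorem \ref{link} is the base of an induction that gives a mod 3 version of \cite[Cor.~1.7]{GH}, namely Proposition \ref{coho} below. From it we obtain:

\begin{thm} \label{MT}
Let $k=k_0(\!(t_1)\!)\cdots(\!(t_n)\!)$, where $n\ge 0$ and $k_0$ has cohomological $3$-dimension at most $2$. The answer to \eqref{ques} is ``yes'' for every $k$-group that is
\begin{itemize}
\item of type $F_4$, or
\item simply connected of inner type $E_6$ with trivial Tits algebras.
\end{itemize}
\end{thm}

For example, $k_0$ may be a number field, a $p$-adic field, or the function field of a real or complex surface. Nothing is assumed at the prime 2.

We do not settle \eqref{ques} for type $F_4$ over arbitrary fields, and we do not prove \eqref{C} in general. Theorem \ref{MT} and the equivalence of (1) and (2) do not depend on \eqref{C}. The last section discusses what remains.

The proof of Theorem \ref{link} attaches groups of type $E_6$ to the pair $(A,B)$. If one of them is isotropic, a long root element of its Lie algebra exhibits a common subfield. The invariant $\delta$ detects whether one of them is split by $F$, and a deformation along the affine line leads from there to isotropy.

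\subsection*{Notation}
We write $H^i(k)$ for $H^i(k,\mu_3^{\ot(i-1)})$ and $(a)$ for the class of $a\in\kx$ in $H^1(k,\mu_3)$. For an Albert algebra $J$, we write $N_J$ for its norm and $\Inv(J)$ for the isometry group of $N_J$. The groups $\Inv(J)$ are precisely the simply connected groups of inner type $E_6$ with trivial Tits algebras.

We use the following standard facts; see \cite[Ch.~IX]{KMRT}, \cite{SV}, and \cite{GMS}. The algebra $J$ has mod 2 invariants $f_3$, $f_5$ and a mod 3 invariant $g_3\in H^3(k)$. Isotopic algebras have the same $f_3$ and $g_3$. The algebra is a first Tits construction $J(A,\lambda)$ if and only if $f_3(J)=0$. It is reduced if and only if $g_3(J)=0$, if and only if $\Inv(J)$ is isotropic. It is split if and only if $\Inv(J)$ is split. Finally, $g_3(J(A,\lambda))=[A]\cup(\lambda)$, and $J(A,\lambda)$ is split if $\lambda\in\Nrd(A^\times)$ and is a division algebra otherwise.

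\section{Preliminaries on $A_2^3\subset E_6$} \label{prelim}

Write the split Albert algebra as $J_0=M_3\oplus M_3\oplus M_3$, with norm
\[
\det x_0+\det x_1+\det x_2-\tr(x_0x_1x_2),
\]
and put $G_0=\Inv(J_0)$. An element $(g_1,g_2,g_3)$ of $\SL_3^3$ acts by
\begin{equation} \label{action}
(x_0,x_1,x_2)\mapsto(g_1x_0g_2^{-1},\ g_2x_1g_3^{-1},\ g_3x_2g_1^{-1}).
\end{equation}
The image of $\SL_3^3$ in the adjoint group of $G_0$ is
\begin{align*}
H&=\SL_3^3/\{(a,b,c)\in\mu_3^3 : abc=1\}\\
&=\{(g_i)\in\GL_3^3 : \textstyle\prod\det g_i=1\}/\{(a,b,c)\in\Gm^3 : abc=1\}.
\end{align*}
There is a central extension
\[
1\to\mu_3\to H\to\PGL_3^3\to1,
\]
whose connecting map sends a triple of algebras to the sum of their Brauer classes. So a class $\eta\in H^1(k,H)$ has an associated \emph{triple} $(D_1,D_2,D_3)$ of algebras of degree 3 with $[D_1]+[D_2]+[D_3]=0$. Every such triple occurs, and $\kx$ acts transitively, through $H^1(k,\mu_3)$, on the classes with a given triple. We write $G_\eta$ for the twist of $G_0$ by $\eta$. By \eqref{action}, its Tits class is $\pm([D_1]-[D_2])$.

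The diagonal $\PGL_3$ and the central $\mu_3$ of $H$ form the image of the usual subgroup $\PGL_3\times\mu_3$ of $\Aut(J_0)$, and twisting $J_0$ by this subgroup is the first Tits construction. Hence, with a suitable identification of the center with $\mu_3$, the classes with triple $(B,B,B)$ can be written $\eta(B,\lambda)$ for $\lambda\in\kx$, where
\begin{equation} \label{diag}
\nu\cdot\eta(B,\lambda)=\eta(B,\nu\lambda)\quad\text{and}\quad G_{\eta(B,\lambda)}\cong\Inv(J(B,\lambda)).
\end{equation}

Now let $A$, $B$ be division algebras of degree 3 such that $A\ot B$ and $A\ot B^\op$ have index dividing 3. Call $\eta\in H^1(k,H)$ \emph{adapted} if its triple has Brauer classes
\[
([B],\ [B]+[A],\ [B]-[A]).
\]
Adapted classes exist, and for them $G_\eta$ has Tits class $\pm[A]$. Over $F=k(\SB(A))$ we have $\eta_F=\eta(B_F,f)$ for some $f\in F^\times$. If $f'$ is another choice, then $J(B_F,f/f')$ is split by \eqref{diag}, so $f/f'$ is a reduced norm. Changing $\eta$ multiplies $f$ by an element of $\kx$. We may therefore define
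\[
\delta(A,B):=[f]\in F^\times/\kx\Nrd(B_F^\times).
\]
By construction,
\begin{equation} \label{delta}
\delta(A,B)=1\iff G_\eta\text{ is split by $F$ for some adapted $\eta$.}
\end{equation}

\begin{lem} \label{nec}
Condition $(1)$ of Theorem \ref{link} implies condition $(2)$.
\end{lem}

\begin{proof}
The indices in question are powers of 3 that divide the degree of any common splitting field. So they divide 3, and $\delta(A,B)$ is defined.

Assume first that a cubic field $L$ splits $A$ and $B$. The regular representation of $L$ embeds the torus
\[
S=\{(y_1,y_2,y_3)\in(R_{L/k}\Gm)^3 : y_1y_2y_3=1\}/\{(a,b,c)\in\Gm^3 : abc=1\}
\]
in $H$. Since $S\cong(R_{L/k}\Gm/\Gm)^2$, for each field $K\supset k$ the group $H^1(K,S)$ is the group of triples in $\Br(L\ot K/K)$ with sum zero. The elements $([B],[B]+[A],[B]-[A])$ and $([B],[B],[B])$ of $H^1(k,S)$ thus become equal over $F$. The first maps to an adapted class, and the second to $\eta(B,\lambda)$ for some $\lambda\in\kx$. We may take $f=\lambda$, so $\delta(A,B)=1$.

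In general, a Sylow argument \cite[Lemma 1.5]{GH} gives an extension $E/k$ of degree $m$ prime to 3 over which $A$ and $B$ are linked. Then $f$ lies in $E^\times\Nrd(B_{EF}^\times)$. The norm from $EF$ to $F$ preserves reduced norms, so $f^m$ lies in $\kx\Nrd(B_F^\times)$. The same is true of $f^3$, hence of $f$.
\end{proof}

The Lie algebra of $G_0$ decomposes under $H$ as
\begin{equation} \label{grading}
\mathfrak{g}=\mathfrak{sl}_3^{\oplus3}\oplus(V_1\ot V_2\ot V_3)\oplus(V_1\ot V_2\ot V_3)^*,
\end{equation}
where $V_i$ is the standard representation of the $i$-th factor. For $e\in\mathfrak g$, write $(e_1,e_2,e_3)$ for its component in $\mathfrak{sl}_3^{\oplus 3}$. Let $\mathcal O\subset\mathfrak g$ be the orbit of a nonzero root vector. It is irreducible of dimension 22.

\begin{lem} \label{moment}
For every $e\in\mathcal O$, the matrices $e_1$, $e_2$, $e_3$ have the same characteristic polynomial.
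\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $\beta_j$, for $j=1,2,3$, be the weight of $v_j\ot v_j\ot v_j$, where $v_j$ is the $j$-th standard basis vector. These three roots have sum zero, so the $\pm\beta_j$ form a subsystem of type $A_2$. Let $\mathfrak s\cong\mathfrak{sl}_3$ be the corresponding subalgebra. Its Cartan subalgebra consists of the triples $(y,y,y)$ with $y$ diagonal of trace zero, and its root spaces lie in the last two summands of \eqref{grading}. So the assertion holds for all elements of $\mathfrak s$ and for their $H$-conjugates.

Let $\Sigma\subset\mathfrak s$ be the set of traceless matrices of rank one that have no zero entry and whose Cartan component $(y,y,y)$ is such that $y$ has distinct eigenvalues. Then $\Sigma$ is contained in $\mathcal O$. The diagonal of a rank one matrix can be prescribed arbitrarily, so the characteristic polynomial of $y$ ranges over a 2-dimensional set as $e$ ranges over $\Sigma$.

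An element of $H$ that fixes $e\in\Sigma$ fixes its three components in \eqref{grading}. As it fixes $(y,y,y)$, it lies in the diagonal torus. As it fixes the second component, it is killed by $\beta_1$ and $\beta_2$. The stabilizer of $e$ therefore has dimension at most 4, and the orbit has dimension at least 20. The characteristic polynomial of $e_1$ is constant on $H$-orbits, so $H\cdot\Sigma$ has dimension at least 22. It is thus dense in $\mathcal O$.
\end{proof}

\begin{prop} \label{iso.link}
If $G_\eta$ is isotropic for some adapted $\eta$, then $A$ and $B$ are linked.
\end{prop}

\begin{proof}
An isotropic group of inner type $E_6$ with nonzero Tits class has Tits index ${}^1\!E^{16}_{6,2}$ \cite{Ti}. In that index the vertex corresponding to the adjoint representation is circled. So the twisted form of $\mathbb P(\mathcal O)$ in $\mathbb P(\mathrm{Lie}\,G_\eta)$ has a $k$-point. Being projective homogeneous, it has a dense set of them.

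Choose one, represented by $e\in\mathrm{Lie}\,G_\eta$, with $e_1\neq0$. Each $e_i$ is now an element of $D_i$ of reduced trace zero. Since $D_1=B$ is a division algebra, $L=k(e_1)$ is a cubic field. By Lemma \ref{moment}, $e_2$ is a root of the minimal polynomial of $e_1$, so $L$ embeds in $D_2$. Therefore $L$ splits $[B]$ and $[B]+[A]$.
\end{proof}

\section{Twisting along a frame} \label{frames}

Let $G$ be simply connected of inner type $E_6$. Let $Y$ be the twisted flag variety of $G$ which, over an algebraic closure, is the variety of lines in $J_0$ spanned by elements of rank one. Call three such lines a \emph{frame} if the norm does not vanish identically on their span. Frames form a dense open $G$-orbit in $Y^3$.

The stabilizer of the frame spanned by the three diagonal idempotents is a Levi subgroup of type $D_4$. Its connected center consists of the operators $U_y$, where $y$ is diagonal of determinant 1. In the notation of \eqref{action},
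\begin{equation} \label{U}
U_y=(y,y^{-1},1).
\end{equation}
By transport, every frame determines an embedding of the torus $\{y_1y_2y_3=1\}$ in $G$, compatibly with permutations of the three lines. The embedding identifies the scalars $\mu_3$ with the center of $G$.

Fix a cubic field extension $L/k$. An \emph{$L$-frame} is a point $p$ of $R_{L/k}(Y_L)$ whose three geometric components form a frame. By descent, a $k$-rational $L$-frame gives an embedding
\[
\iota_p\colon T\to G,\qquad T=R^{(1)}_{L/k}\Gm,
\]
whose image fixes $p$. We have $T/\mu_3\cong R_{L/k}\Gm/\Gm$, so $H^1(k,T/\mu_3)=\Br(L/k)$. For $\beta\in\Br(L/k)$, let $G(p,\beta)$ be the twist of $G$ by $\beta$ along $\iota_p$. This twist changes the Tits class by $\beta$, up to a sign independent of $\beta$.

We will show that for $G=\Inv(J)$ the twist does not depend on the frame.

\begin{lem} \label{conj}
If $J$ is a split Albert $k$-algebra, then any two $k$-rational $L$-frames are conjugate under a norm similarity of $J$.
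\end{lem}

\begin{proof}
An embedding $L\to J$ gives an $L$-frame, spanned by the primitive idempotents of $L\ot\bar k$. Conversely, let $p$ be an $L$-frame, spanned by $x\in J\ot L$. The trace $u\in J$ of $x$ from $L$ to $k$ is invertible. In the isotope of $J$ with unit $u$, the conjugates of $x$ are orthogonal idempotents. This isotope is split, hence isomorphic to $J$, and an isomorphism is a norm similarity. It therefore suffices to show that $\Aut(J)(k)$ is transitive on the embeddings of $L$ in $J$.

View $J$ as the algebra of hermitian 3-by-3 matrices over the split octonions. The permutation matrices give a copy of $S_3$ in $\Aut(J)$ that commutes with the split group $G_2$. Twist by the $S_3$-torsor of $L$. The twisted automorphism group has $k$-rank at least 2 and so is split. We obtain an embedding $L\to J$ whose stabilizer $D$ is a simply connected trialitarian group containing the split $G_2$. Thus $D$ is quasi-split.

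The $\Aut(J)(k)$-orbits of embeddings correspond to the elements of the kernel of $H^1(k,D)\to H^1(k,\Aut(J))$. The inclusion of $D$ has Rost multiplier 1, and the Rost invariant of $D$ has trivial kernel \cite{Ga}. So there is just one orbit.
\end{proof}

The next proof uses the constancy of torsors over the affine line, in the manner of Gille's proof of the norm principle \cite{Gi}.

\begin{lem} \label{indep}
Let $G=\Inv(J)$ for a first Tits construction $J$, and let $\beta$ be in $\Br(L/k)$. For any two $k$-rational $L$-frames $p$ and $p'$, the groups $G(p,\beta)$ and $G(p',\beta)$ are isomorphic.
\end{lem}

\begin{proof}
The existence of $p$ shows that $J_L$ is reduced, hence split. As $L$ is infinite, the points $p,p'\in Y(L)$ lie in a common open cell $\Aff^{16}_L$ of $Y_L$. So there is a morphism $q\colon\Aff^1_k\to R_{L/k}(Y_L)$ with $q(0)=p$ and $q(1)=p'$. Let $W\subset\Aff^1_k$ be the open set where $q$ is an $L$-frame. Pushing $\beta$ forward along $\iota_q$ gives a torsor $\mathcal X$ over $W$ under the adjoint group of $G$.

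Let $x$ be a closed point outside $W$, with residue field $\kappa$, and let $K\cong\kappa(\!(\pi)\!)$ be the completion of the function field at $x$. We claim that $\mathcal X_K$ is obtained by scalar extension from $k$. This is clear if $\beta_K=0$, so assume that $\beta_K\neq 0$. Then $L\ot K$ is a field. The three components of $q(x)$ span a nonzero subspace, defined over $\kappa$, on which the norm vanishes. Hence $J_\kappa$ is reduced, and therefore split. By Lemma \ref{conj} over $K$, the frames $q_K$ and $p_K$ are conjugate under a $K$-point of the adjoint group. So $\mathcal X_K$ is the scalar extension of the fiber of $\mathcal X$ at 0, as claimed.

By patching, $\mathcal X$ extends to a torsor over $\Aff^1_k$. In characteristic zero, every torsor over $\Aff^1_k$ under a connected reductive $k$-group is constant \cite{RR}. The fibers at 0 and 1 are therefore isomorphic.
\end{proof}

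\begin{prop} \label{key}
Let $A$ be a division algebra of degree $3$. Let $G$ be simply connected of inner type $E_6$, with Tits class $\pm[A]$, and split by $F=k(\SB(A))$. There are first Tits constructions $J$ and $J'$ over $k$ with $g_3(J)=g_3(J')$ that have the following property: if $E/k$ has degree prime to $3$ and $J_E\cong J'_E$, then $G_E$ is isotropic.
\end{prop}

\begin{proof}
If a field $K$ splits $A$, then $K(\SB(A))$ is purely transcendental over $K$, so $K$ splits $G$. Apply this to a maximal subfield $L$ of $A$. The variety $R_{L/k}(Y_L)$ is then rational, so there is a $k$-rational $L$-frame $p$.

Choose $\beta=\pm[A]$ so that $G^\circ=G(p,\beta)$ has trivial Tits class, and write $G^\circ=\Inv(J)$. Because $\Inv(J)$ has an outer automorphism over $k$, we may arrange that the twist of $Y$ is the variety of rank one lines in $J$. The torus $\iota_p(T)$ fixes $p$, so $p$ is also an $L$-frame for $G^\circ$, and
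\[
G\cong G^\circ(p,-\beta).
\]
Over any field that splits $A$, the class $\beta$ vanishes, so $G^\circ$ and $J$ are split. In particular $J_L$ is split. Thus $f_3(J)=0$ and $J$ is a first Tits construction. Moreover, $g_3(J)$ is killed by $F$. Since $A$ has prime degree, the kernel of $H^3(k)\to H^3(F)$ is $[A]\cup(\kx)$, by a theorem of Suslin; see \cite{Pey}. Hence $g_3(J)=g_3(J')$ for some $J'=J(A,\lambda)$.

Suppose that $J_E\cong J'_E$. Replacing $k$ by $E$, we may assume that $J=J'$. The inclusions $L\subset A\subset J'$ give a second $L$-frame $p'$, and $G\cong G^\circ(p',-\beta)$ by Lemma \ref{indep}. By \eqref{diag} and \eqref{U}, the last group is $G_\eta$ for a class $\eta$ whose triple is
\[
([A]\pm\beta,\ [A]\mp\beta,\ [A]).
\]
One of the first two entries is zero. So $G$ contains $\SL_3$ and is isotropic.
\end{proof}

Under the same hypotheses, Garibaldi, Petrov, and Semenov \cite[\S10]{GPS} showed by motivic methods that $G$ becomes isotropic over some extension of degree prime to 3. Proposition \ref{key} tells us which extensions suffice.

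\section{Proof of Theorem \ref{link}}

Lemma \ref{nec} shows that (1) implies (2). Assume (2). By \eqref{delta}, some adapted $\eta$ gives a group $G_\eta$ that is split by $F$. Let $J$ and $J'$ be the algebras provided by Proposition \ref{key}. They have the same $g_3$, and $f_3$ and $f_5$ vanish for both.

A theorem of Rost \cite{Ro}, stated in \cite[\S6]{GH}, says that Albert algebras with the same $f_3$, $f_5$, and $g_3$ become isomorphic over some extension $E$ of degree prime to 3. Over $E$ the group $G_\eta$ is isotropic, and $A_E$ and $B_E$ are still division algebras. By Proposition \ref{iso.link} they are linked. A common maximal subfield has degree $3[E:k]$ over $k$, which proves (1). If \eqref{C} holds we may take $E=k$, and then $A$ and $B$ are linked. Conversely, linked algebras satisfy (1).

A torsor under $\PGL_3\times\PGL_3$ is a pair of algebras of degree 3, and it has points over exactly the common splitting fields. It always has a closed point of degree dividing 9. So \eqref{ques} is clear unless both algebras are division algebras and $d$ is not divisible by 9, which is the case just treated. \qed

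\smallskip

When $H^3$ vanishes, the invariant $\delta$ disappears and we are left with a direct analogue of Albert's theorem.

\begin{cor} \label{cd2}
Suppose that $H^3(k)=0$. Two central division $k$-algebras $A$, $B$ of degree $3$ are linked if and only if neither $A\ot B$ nor $A\ot B^\op$ is a division algebra.
\end{cor}

\begin{proof}
Only ``if'' requires proof. Every first Tits construction over $k$ is split, so \eqref{C} holds. It remains to show that $\delta(A,B)=1$.

Let $\eta$ be adapted, and let $G'$ be the twist of $G_0$ by a class with triple $(0,[A],-[A])$. By \eqref{diag}, $G'$ is split over $F$. The groups $G_\eta$ and $G'$ have the same Tits class, so $G_\eta$ is the twist of $G'$ by some $\xi\in H^1(k,G')$. The 3-primary part of the Rost invariant of $\xi$ is zero by hypothesis. Over $F$ we have $G_\eta\cong\Inv(J(B_F,f))$, and the 3-primary part of the Rost invariant of $\xi_F$ is $\pm g_3(J(B_F,f))$. So $J(B_F,f)$ is split and $f$ is a reduced norm.
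\end{proof}

\section{Symbols over Laurent series fields} \label{laurent}

Call a class in $H^i(k)$, for $1\le i\le 3$, \emph{simple} if it becomes a symbol over some extension of degree prime to 3 that contains the cube roots of unity. Every class of degree 1 is simple. A class of degree 2 is simple if and only if its index divides 3. The invariant $g_3(J)$ is simple, because $J$ becomes a first Tits construction over an extension of degree at most 2.

Let $K=k(\!(t)\!)$. A finite extension $P$ of $K$ is a Laurent series field over its residue field $\bar P$, and $[P:K]=e\,[\bar P:k]$, where $e$ is the ramification index. For $i\geq2$, each class in $H^i(K)$ can be written uniquely as
\begin{equation} \label{dec}
\alpha=\alpha_0+(t)\cup\alpha',\qquad \alpha_0\in H^i(k),\quad\alpha'\in H^{i-1}(k).
\end{equation}
It is \emph{ramified} if $\alpha'\neq0$. If $e$ is prime to 3, then classes over $P$ decompose uniquely in the same way, with the same element $t$. In that case $P$ kills $\alpha$ if and only if $\bar P$ kills $\alpha_0$ and $\alpha'$.

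\begin{lem} \label{simple}
Let $\alpha\in H^i(K)$ be simple, with $i=2$ or $3$. If $\alpha$ is unramified, then $\alpha_0$ is simple. If $\alpha$ is ramified, then $\alpha'$ is simple and $\alpha=(tu)\cup\alpha'$ for some $u\in\kx$.
\end{lem}

\begin{proof}
Let $\alpha$ become a symbol over $P$, of degree prime to 3. We can write the symbol so that every entry but the first lies in $\bar P^\times$, and the first is $c$ or $tc$ for some $c\in\bar P^\times$. Now compare with \eqref{dec}. In the first case, $\alpha'=0$ and $\alpha_0$ is a symbol over $\bar P$. In the second, $\alpha'$ is a symbol over $\bar P$, and $\alpha_0=(c)\cup\alpha'$ there. Corestriction then gives $\alpha_0=(u)\cup\alpha'$ over $k$, for a suitable power $u$ of the norm of $c$.
\end{proof}

Say that a finite family of classes in $\bigsqcup_i H^i(k)$ is \emph{good} if the following holds: if one extension of degree not divisible by 9 kills all of the classes, then so does one of degree 1 or 3.

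\begin{lem} \label{easy}
\begin{enumerate}
\item A family that contains a nonzero class of degree $1$ is good.
\item Suppose that a family of classes of degree $\geq2$ over $K$ is killed by $P$, where $[P:K]$ is not divisible by $9$ and $e$ is divisible by $3$. Then it is killed by a cubic extension of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $L$ be the cyclic cubic field defined by the class of degree 1. An extension of degree not divisible by 9 that kills the family contains $L$, and its degree over $L$ is prime to 3. So $L$ kills the family.

(2) The degree $m=[\bar P:k]$ is prime to 3, and over $P$ we have $(t)=(c)$ for some $c\in\bar P^\times$. Each $\alpha$ in the family thus satisfies $\alpha_0+(c)\cup\alpha'=0$ over $\bar P$. Put $w=N_{\bar P/k}(c)^m$. Corestricting, and using $m^2\equiv1\bmod 3$, we get $\alpha_0+(w)\cup\alpha'=0$. So $\alpha=(t/w)\cup\alpha'$, and $K(\sqrt[3]{t/w})$ kills the family.
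\end{proof}

\begin{prop} \label{coho}
Let $k$ be as in Theorem \ref{MT}, and let $\alpha$, $\beta$ be simple classes over $k$.
\begin{enumerate}
\item The family $\{\alpha,\beta\}$ is good.
\item If $\alpha$ and $\beta$ have the same degree and $\lambda_1,\ldots,\lambda_r\in\kx$, where $r\ge0$, then the family
\[
\{\alpha-\beta,\ (\lambda_1)\cup\beta,\ \ldots,\ (\lambda_r)\cup\beta\}
\]
is good.
\end{enumerate}
\end{prop}

\begin{proof}
Classes of degree 1 cause no difficulty. In (1), such a class is either zero, and may be regarded as having degree 2, or else Lemma \ref{easy}(1) applies. In (2), that lemma applies if $\alpha\neq\beta$, and otherwise the cyclic extension defined by $\beta$ kills the family. So we assume that $\alpha$ and $\beta$ have degree at least 2, and induct on $n$.

Let $n=0$. Every class of degree at least 3 is zero. Part (2) concerns a single Brauer class, and follows because the underlying division algebra is split by a maximal subfield. The same argument proves (1) when at most one of $\alpha$, $\beta$ is nonzero. Otherwise they are the classes of division algebras of degree 3. A common splitting field of degree not divisible by 9 forces $\alpha\pm\beta$ to have index dividing 3, so Corollary \ref{cd2} applies.

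Assume the proposition for $k$, and consider classes over $K=k(\!(t)\!)$. Let $P$ kill the family, with $[P:K]$ not divisible by 9. By Lemma \ref{easy}(2), we may suppose that $e$ is prime to 3.

(1) Put $\alpha^*=\alpha_0$ if $\alpha$ is unramified, and $\alpha^*=\alpha'$ otherwise. Define $\beta^*$ likewise. These classes are simple by Lemma \ref{simple}, and $\bar P$ kills both. By induction, so does some $L/k$ of degree 1 or 3. By Lemma \ref{simple} again, $L(\!(t)\!)$ kills $\alpha$ and $\beta$.

(2) If $P$ kills $\beta$, then it kills $\alpha$ as well, and (1) applies. So assume that $\alpha_P=\beta_P\neq0$. By Lemma \ref{simple}, a ramified simple class that is nonzero over $P$ remains ramified over $P$. Hence $\alpha$ and $\beta$ are either both unramified or both ramified.

Suppose that they are unramified. As $P$ kills $(\lambda_j)\cup\beta$ but not $\beta$, the valuation of $\lambda_j$ is divisible by 3. Modulo cubes we may take $\lambda_j\in\kx$. The family then comes from a family of the same kind over $k$, which is killed by $\bar P$, and we conclude by induction.

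Suppose that they are ramified. After multiplying $t$ by an element of $\kx$, we have $\beta=(t)\cup\beta'$ and $\alpha=(tu)\cup\alpha'$. Since $(t)\cup\beta=0$, we may again take $\lambda_j\in\kx$. Now
\[
\alpha-\beta=(tu)\cup(\alpha'-\beta')+(u)\cup\beta'.
\]
So an extension of $K$ with ramification index prime to 3 kills our family if and only if its residue field kills
\[
\{\alpha'-\beta',\ (u)\cup\beta',\ (\lambda_1)\cup\beta',\ \ldots,\ (\lambda_r)\cup\beta'\}.
\]
This family is good by induction, and it is killed by $\bar P$. It is therefore killed by some $L/k$ of degree 1 or 3, and $L(\!(t)\!)$ is the required extension.
\end{proof}

\section{Proof of Theorem \ref{MT}: type $F_4$} \label{F4}

Every finite extension of a field as in Theorem \ref{MT} is again such a field. We first check that over these fields the usual invariants are complete.

\begin{lem} \label{class}
Let $k$ be as in Theorem \ref{MT}, and let $J$, $J'$ be Albert $k$-algebras.
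\begin{enumerate}
\item If $J$ and $J'$ have the same $f_3$ and $g_3$, they are isotopic. If they also have the same $f_5$, they are isomorphic.
\item An element $\lambda\in\kx$ is a value of $N_J$ if and only if $(\lambda)\cup g_3(J)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $g_3(J)=0$, then (1) is the classification of reduced Albert algebras \cite{SV}, and (2) holds because $N_J$ is surjective. This covers the case $n=0$. So let $J$ be a division algebra. If $\lambda=N_J(x)$, then either $\lambda$ is a cube, or it is a norm from the cubic field $k(x)$, which kills $g_3(J)$. This gives ``only if'' in (2).

For the rest we induct on $n$, passing from $k$ to $K=k(\!(t)\!)$. By \cite{Pet}, an Albert division $K$-algebra is either extended from $k$, or of the form $J(A_K,tu)$ for some $u\in\kx$ and some division $k$-algebra $A$. Its invariant $g_3$ is unramified in the first case and ramified in the second.

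In the first case, (1) follows by induction. So does (2), because $(\lambda)\cup g_3(J)=0$ forces the valuation of $\lambda$ to be divisible by 3.

In the second case, suppose that $J=J(A_K,tu)$ and $J'=J(A'_K,tu')$ have the same $g_3$. Then $A\cong A'$ and $[A]\cup(u/u')=0$. By \cite{MS}, $u/u'$ is a reduced norm, so $J\cong J'$. For (2), write $\lambda=(tu)^jc$ modulo cubes, with $j\in\{0,\pm1\}$ and $c\in\kx$. The hypothesis gives $[A]\cup(c)=0$, so $c$ is a reduced norm. Then $\lambda$ is a value of $N_J$ on one of the three summands of the Tits construction.
\end{proof}

Let $G=\Aut(J)$, and let $X$ be the torsor of isomorphisms between $J$ and an Albert algebra $J'$. We may take $d$ to be the gcd of the degrees of the closed points of $X$.

There is an extension $K_3/k$, of degree a power of 3 dividing $d$, over which $g_3(J)=g_3(J')$. Indeed:
\begin{itemize}
\item If $d$ is prime to 3, the two classes already agree over $k$.
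\item If $9\mid d$, kill $g_3(J)$ by an extension of degree 1 or 3, using a cubic subfield when $J$ is a division algebra. Then do the same for $J'$.
\item Otherwise, $3\mid d$ and $X$ has a closed point of degree not divisible by 9. Apply Proposition \ref{coho}(2) with $r=0$.
\end{itemize}

The prime 2 is handled as in \cite[\S3]{GH}. If $d$ is odd, the mod 2 invariants agree over $K_2=k$. If $d$ is even, \cite[Prop.~1.6]{GH} provides an extension $K_2$ of degree dividing $\gcd(4,d)$ that kills $f_3(J)$ and $f_3(J')$. It also kills their multiples $f_5(J)$ and $f_5(J')$.

The field $K_2K_3$ has degree $[K_2:k][K_3:k]$, which divides $d$. By Lemma \ref{class}(1), $X$ has a point over it. \qed

\section{Proof of Theorem \ref{MT}: type $E_6$}

Let $G=\Inv(J)$. The map $H^1(k,\Aut(J))\times H^1(k,\mu_3)\to H^1(k,G)$ is surjective; this follows by twisting from the split case in \cite[Lemma 5.1]{GH}. So a $G$-torsor $X$ is the variety of isometries between $N_J$ and $\lambda N_{J'}$, for some Albert algebra $J'$ and some $\lambda\in\kx$. We claim that $X$ has a point over a finite extension of $k$ if and only if
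\begin{equation} \label{e6}
f_3(J')=f_3(J),\qquad g_3(J')=g_3(J),\qquad(\lambda)\cup g_3(J)=0
\end{equation}
hold over that extension.

If there is a point, then the two norms are similar, so the algebras are isotopic and the first two equations hold. Also $\lambda=\lambda N_{J'}(1)$ is a value of $N_J$, which gives the third.

Conversely, assume \eqref{e6}. By Lemma \ref{class}, $N_{J'}\cong cN_J$ for some nonzero value $c$ of $N_J$, and $\lambda$ is also a value of $N_J$. Every nonzero value $N_J(x)$ is the multiplier of a similarity of $N_J$, namely $N_J(x)^{-1}U_x^2$. Hence $\lambda N_{J'}\cong N_J$, and the claim is proved.

Now construct $K_2$ and $K_3$ as in \S\ref{F4}. When $d$ is divisible by 3 but not by 9, apply Proposition \ref{coho}(2) with $r=1$ to $\alpha=g_3(J')$, $\beta=g_3(J)$, and $\lambda_1=\lambda$. In every case \eqref{e6} holds over $K_2K_3$, whose degree divides $d$. \qed

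\section{Final remarks}

The linkage of algebras cannot be avoided in type $F_4$. Let $A$, $B$ be division algebras of degree 3 over any field $k$, with $[B]\neq\pm[A]$. Consider $J(A,s)$ and $J(B,t)$ over $K=k(\!(s)\!)(\!(t)\!)$, and suppose that they are isomorphic over an extension $P$ of degree not divisible by 9.

If the residue degree of $P$ were prime to 3, then $[A]$ and $[B]$ would remain independent over the residue field. The equation $[A]\cup(s)=[B]\cup(t)$ would then force the values of both $s$ and $t$ to be divisible by 3 in the value group of $P$, which is impossible. So the ramification index is prime to 3, and the residue field splits both $A$ and $B$.

Thus the torsor of isomorphisms has a zero-cycle of degree 3 exactly when condition (2) of Theorem \ref{link} holds. It has a closed point of degree 3 exactly when $A$ and $B$ are linked.

\smallskip

Condition \eqref{C} is part of the problem of classifying Albert algebras by their invariants. By \cite[\S6]{GH}, that problem is equivalent to the case $d=1$ of \eqref{ques} for type $F_4$. So Theorem \ref{link} shows that a positive answer for type $F_4$ and $d=1$ implies a positive answer for $\PGL_3\times\PGL_3$ and all $d$.

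Chernousov, Lourdeaux, and Pianzola announced \eqref{C} for all fields in the preprint \cite{CLP}. We have not been able to confirm the status of that argument, and we have not used it. If it is correct, then every part of Theorem \ref{link} holds over every field of characteristic zero.

\smallskip

Even granting the classification of Albert algebras, \eqref{ques} for type $F_4$ over a general field requires the case $r=0$ of Proposition \ref{coho}(2) in degree 3, with no valuation available. Our method starts from the fact that the index of a Brauer class is unchanged by extensions of degree prime to 3; this is what allows the groups $G_\eta$ to be defined over $k$. We do not know a substitute for that fact in degree 3.

\end{document}
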